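\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{set}[thm]{Setup}

\def\P{{\mathbb P}}\def\G{{\mathbb G}}\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\F{{\mathbb F}}
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}\def\cH{{\mathcal H}}\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}\def\cQ{{\mathcal Q}}\def\cR{{\mathcal R}}
\def\cV{{\mathcal V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Varieties swept out by grassmannians of small codimension]{Polarized varieties swept out by grassmannians of lines of small codimension}
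\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth polarized varieties $(X,H)$ swept out by grassmannians of lines $\G(1,r)$, $r\geq4$, of codimension $m$. We show that the nef value morphism of $(X,H)$ is an elementary contraction whose general fiber is a grassmannian of lines. For an arbitrary ample $H$ this is proved when $m\leq2$, and for every $m$ when $r$ is large enough in terms of $m$. For very ample $H$ it is proved when $r\geq 2m+2$. No linear normality is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety covered by copies of a fixed subvariety of small codimension tends to be either a fibration or one of a few special varieties. The model case is that of linear spaces, treated by Sato \cite{Sa} and by Novelli and Occhetta \cite{NO}. There are similar results for quadrics \cite{BI} and for rational homogeneous divisors \cite{Wa}. All of them concern embedded varieties.

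For $r\geq4$ the grassmannian of lines $\G(1,r)$ is not an ample divisor on any smooth variety, by a theorem of Fujita \cite{F1}. Mu\~noz and Sol\'a Conde \cite[Thm.~1.1]{MS} classified the polarized varieties $(X,H)$ swept out by subvarieties $G\cong\G(1,r)$ of codimension two, under two additional hypotheses: $H$ is very ample and $H^1(X,\mathcal I_{G/X}(H))=0$. In later work with Occhetta \cite[Thm.~1.2]{MOS}, again in codimension two, they dispensed with the embedding when $G$ is the zero locus of a section of a $(2r-4)$-ample bundle of rank two on $X$.

Here we remove both hypotheses of \cite{MS} and allow higher codimension. Let $\cQ$ be the universal quotient bundle of rank two on $\G(1,r)$.

\begin{thm}\label{thm:main}
There is an effectively computable function $r_0$ with the following property. Let $(X,H)$ be a polarized variety dominated by deformations of a subvariety $G\cong\G(1,r)$, $r\geq4$, of codimension $m$, with $H|_G\cong\cO(1)$. Assume that
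\begin{itemize}
\item[\rm\ref{thm:main}.1.] $m\leq2$, or
\item[\rm\ref{thm:main}.2.] $H$ is very ample and $r\geq2m+2$, or
\item[\rm\ref{thm:main}.3.] $r\geq r_0(m)$.
\end{itemize}
Then the nef value morphism $\Phi:X\to Y$ is the contraction of an extremal ray, and there is an integer $c\geq0$ such that $\dim Y=m-2c$ and the general fiber of $\Phi$, polarized by $H$, is $(\G(1,r+c),\cO(1))$. The general deformation of $G$ has normal bundle $\cQ^{\oplus c}\oplus\cO^{\oplus m-2c}$.
\end{thm}

For $m=2$ this is the dichotomy of \cite{MS} for an arbitrary polarization:

\begin{cor}
Let $(X,H)$ be a polarized variety of dimension $2r\geq8$ dominated by deformations of $G\cong\G(1,r)$, with $H|_G\cong\cO(1)$. Then either $X$ maps onto a normal surface with general fiber $\G(1,r)$, or $(X,H)\cong(\G(1,r+1),\cO(1))$.
\end{cor}

The conclusion of the theorem fails for $r=m+1$: the planes through a point form a $\G(1,r)$ of codimension $r-1$ in $\G(2,r+1)$. So the best possible range would be $r\geq m+2$, and \ref{thm:main}.2 is within a factor of two of it. We do not know whether the theorem holds in that whole range when $m\geq3$.

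The main difficulty is that the normal bundle of $G$ is only generically globally generated. We therefore work with the lines through one general point, on which it is nef. Section~\ref{sec:prel} collects the results that we quote and three lemmas on vector bundles. In Section~\ref{sec:swept} we reduce to Picard number one, and show that an integrality condition on Chern roots forces the lines through a general point to form a scroll. Section~\ref{sec:roots} verifies this condition in the three cases of the theorem. The normal bundle is determined in Section~\ref{sec:normal}, and Section~\ref{sec:proof} concludes by means of Mok's recognition theorem.

\subsection{Conventions and definitions.}
We work over $\C$. A \emph{polarized variety} $(X,H)$ is a smooth irreducible projective variety with an ample line bundle, and a \emph{line} is a rational curve of $H$-degree one. If $K_X$ is not nef, the \emph{nef value} is the least $\tau$ such that $K_X+\tau H$ is nef, and the \emph{nef value morphism} is the contraction defined by this divisor. We identify the Chern classes of a bundle $F$ on $\P^d$ with integers and write $c_t(F)$ for its Chern polynomial.

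Let $G=\G(1,r)$ parametrize the two-dimensional subspaces of $V=\C^{r+1}$, so that $\cQ^*\subset V\otimes\cO$. For $x\in G$ we write $\bar x\subset\P^r$ for the corresponding line. Points and planes of $\P^r$ are also regarded as subspaces of $V$. The lines through a point $v$ form a subvariety $L_v\cong\P^{r-1}$ of $G$, and the lines in a plane $\Lambda$ form a subvariety $\Sigma_\Lambda\cong\P^2$. We have
\begin{align*}
\cQ|_{L_v}&\cong\cO(1)\oplus\cO,& N_{L_v/G}&\cong T_{L_v}(-1),\\
\cQ|_{\Sigma_\Lambda}&\cong T_{\P^2}(-1),& N_{\Sigma_\Lambda/G}&\cong\cQ|_{\Sigma_\Lambda}\otimes V/\Lambda.
\end{align*}
The lines of $G$ are the intersections $L_v\cap\Sigma_\Lambda$ with $v\in\Lambda$. The group $H_4(G,\Z)$ is generated by $\Sigma_\Lambda$ and a plane of $L_v$.

\section{Preliminaries}\label{sec:prel}

A \emph{family of lines} $\cV$ on $(X,H)$ is a component of the normalized space of rational curves whose members are lines. It is proper. We denote by $\cV_x$ the fiber over $x\in X$ of its universal family.

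\begin{thm}\label{thm:lines}
Let $\cV$ be a dominating family of lines and $x\in X$ a general point.
\begin{itemize}
\item[\rm\ref{thm:lines}.1.] {\rm(\cite[II.3.11]{Ko}, \cite[Thm.~3.4]{Ke})} $\cV_x$ is smooth and projective of dimension $-K_X\cdot\ell-2$, with tangent space $H^0(N_{\ell/X}(-x))$ at a smooth line $\ell$. The tangent map $\gamma:\cV_x\to\P(\Omega_{X,x})$ is a finite morphism.
\item[\rm\ref{thm:lines}.2.] {\rm(\cite{Mok})} If $X$ is Fano of Picard number one and $\gamma(\cV_x)\subset\P(\Omega_{X,x})$ is the Segre variety $\P^1\times\P^{s-2}\subset\P^{2s-3}$, then $X\cong\G(1,s)$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[\S7.2]{BS}}]\label{thm:adj}
Let $(\cK,\lambda)$ be a polarized variety of dimension $p\geq3$. If $K_\cK+(p-1)\lambda$ is not nef, then $(\cK,\lambda)$ is $(\P^p,\cO(1))$, a quadric $(\Q^p,\cO(1))$, or a projective bundle over a smooth curve with its tautological line bundle.
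\end{thm}

\begin{thm}\label{thm:split}
\begin{itemize}
\item[\rm\ref{thm:split}.1.] {\rm(Horrocks; \cite{AY})} A reflexive sheaf on $\P^d$, $d\geq3$, is a sum of line bundles if its restriction to some hyperplane is.
\item[\rm\ref{thm:split}.2.] {\rm(\cite[Thm.~2]{Si})} On a simply connected smooth projective variety, a slope semistable reflexive sheaf with $c_1=c_2=0$ is a trivial bundle.
\end{itemize}
\end{thm}

The next lemma applies the standard construction for uniform bundles (cf. \cite[I.3]{OSS}) to bundles which need not be uniform. In rank two, its third part is close to Ran's count of multisecant lines \cite{Ran}.

\begin{notn}\label{notn:plus}
Let $F$ be a bundle of rank $k$ and degree $c$ on $\P^d$, $d\geq2$, which is nef on every line through a point $x$. Let $\beta:P\to\P^d$ be the blow-up of $x$, $D$ the exceptional divisor, and $\pi:P\to\P^{d-1}$ the projection. Then
$$F^+:=\pi_*(\beta^*F(-D))$$
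is a bundle of rank $c$ with fibers $H^0(\ell,F(-x))$, and $F^+(-1)=\pi_*\beta^*(F(-1))$. We write $c_t(F^+)=\prod_{j=1}^c(1+\alpha_jt)$ with $\alpha_j\in\C$.
\end{notn}

\begin{lemma}\label{lem:plus}
With the notation of \ref{notn:plus}:
\begin{itemize}
\item[\rm\ref{lem:plus}.1.] There are exact sequences
\begin{gather*}
0\to F^+\to\pi_*\beta^*F\to\cO^{\oplus k}\to0,\\
0\to\pi^*F^+\otimes\beta^*\cO(-1)\to\pi^*\pi_*\beta^*F\to\beta^*F\to0.
\end{gather*}
\item[\rm\ref{lem:plus}.2.] $c_t(F)\prod_j(1+(\alpha_j-1)t)\equiv\prod_j(1+\alpha_jt)\pmod{t^{d+1}}$. In particular $\ch_2(F)=c_1(F^+)-c/2$.
\item[\rm\ref{lem:plus}.3.] If $k+c\leq d$, then the $\alpha_j$ are positive integers.
\item[\rm\ref{lem:plus}.4.] If $d\geq3$, $c<d$ and $F^+\cong\cO(1)^{\oplus c}$, then $F\cong\cO(1)^{\oplus c}\oplus\cO^{\oplus k-c}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h$ and $t$ be the pull-backs of the hyperplane classes by $\beta$ and $\pi$. Then $h=t+D$, $ht=h^2$ and $\omega_\pi=\cO(-h-D)$. The first sequence comes from restricting $\beta^*F$ to $D$. The map $\pi^*\pi_*\beta^*F\to\beta^*F$ is onto, with kernel $\cO(-1)^{\oplus c}$ on each fiber of $\pi$, so its kernel has the form $\pi^*R(-h)$. Twisting by $-D$ and pushing down gives $F^+\cong R\otimes R^1\pi_*\omega_\pi=R$.

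Thus the total Chern class of $\beta^*F$ is $\prod(1+\alpha_jt)/(1+\alpha_jt-h)$. This is $1$ plus a multiple of $h$, so we may replace $t$ by $h$, and \ref{lem:plus}.2 follows.

If $k+c\leq d$ the congruence is an equality of polynomials. Hence each $\alpha_j-1$ is either zero or one of the $\alpha_i$. Since these are finitely many, the sequence $\alpha_j-1,\alpha_j-2,\dots$ reaches zero.

In the last case the first sequence splits. On a hyperplane $M$ not containing $x$ the second one reads
$$0\to\cO^{\oplus c}\to\cO(1)^{\oplus c}\oplus\cO^{\oplus k}\to F|_M\to0.$$
Every section of $\cO_M(1)^{\oplus c}$ has a zero, so $\cO^{\oplus c}\to\cO^{\oplus k}$ is injective. Hence $F|_M\cong\cO(1)^{\oplus c}\oplus\cO^{\oplus k-c}$, and \ref{thm:split}.1 applies.
\end{proof}

\begin{lemma}\label{lem:nosec}
Let $Z$ be an irreducible and reduced projective variety.
\begin{itemize}
\item[\rm\ref{lem:nosec}.1.] If $Z\subset\P^d$ and $\dim Z\geq2$, then $H^0(Z,T_{\P^d}(-2))=0$.
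\item[\rm\ref{lem:nosec}.2.] If $Z\subset G=\G(1,r)$ and $\dim Z\geq r$, then $H^0(Z,\cQ^*)=H^0(Z,\Omega_G|_Z)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
$T_{\P^d}(-2)$ is the subbundle of $\bigwedge^2\C^{d+1}\otimes\cO$ with fibers $z\wedge\C^{d+1}$. A nonzero bivector belongs to these fibers at most along a line. Similarly, a nonzero section of $\cQ^*|_Z$ is a vector $v\in V$ with $Z\subset L_v$. Finally $\Omega_G$ is a subbundle of $\cQ^*\otimes V^*$.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $F$ be a bundle on $\P^2$ and $\ell$ a line with $F|_\ell\cong\cO(1)^{\oplus c}\oplus\cO^{\oplus m-c}$. Let
$$\Theta:T_{\P^2}(-1)^{\oplus c}\oplus\cO^{\oplus m-c}\to F$$
be a morphism whose restriction to $\ell$ is onto and induces an isomorphism of the subbundles $\cO(1)^{\oplus c}$. Then $\ch_2(F)\geq-c/2$. If equality holds, $\Theta$ is onto and its kernel is trivial.
\end{lemma}

\begin{proof}
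The cokernel has finite length, and the kernel $\cR$ is a bundle of rank $c$ which is trivial on $\ell$. Therefore
$$\ch_2(F)=-c/2+c_2(\cR)+\operatorname{length}(\coker\Theta).$$
Triviality on $\ell$ gives $H^0(\cR(-1))=H^2(\cR)=0$, so $c-c_2(\cR)=\chi(\cR)\leq h^0(\cR)\leq c$. Thus $c_2(\cR)\geq0$. If $c_2(\cR)=0$, the sections of $\cR$ trivialize it along $\ell$, and hence everywhere because $c_1(\cR)=0$.
\end{proof}

\section{Varieties swept out by grassmannians}\label{sec:swept}

\begin{set}\label{setup}
$(X,H)$ is a polarized variety of dimension $n=2r-2+m$, with $r\geq4$ and $m\leq r-2$, dominated by an irreducible family of deformations of a subvariety $\G(1,r)$ on which $H$ restricts to $\cO(1)$. We take a general point $(G,x)$ of the universal family. Then $G\cong\G(1,r)$, since grassmannians are rigid, and $x$ is a general point of $X$. The bundle $N:=N_{G/X}$ is generated by global sections at $x$, so it is nef on every line of $G$ through $x$. We write $\det N=\cO(c)$. The lines $\ell\subset G$ belong to a dominating family $\cV$ with
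$$\tau:=-K_X\cdot\ell=r+1+c.$$
\end{set}

The following is a variant of the arguments in \cite{BSW} and \cite[\S3]{NO}.

\begin{prop}\label{prop:contr}
In Setup \ref{setup}, the nef value of $(X,H)$ is $\tau$, and $\Phi$ is the contraction of the extremal ray $\R_+[\ell]$. Its general fiber is a Fano variety with Picard group generated by $H$. This fiber is again as in \ref{setup}, with the same $r$ and $c$ and with codimension at most $m$.
\end{prop}

\begin{proof}
Through every point of $X$ there passes a limit $G_0$ of members of the family, of pure dimension $2r-2$. Two points of $G$ are joined by a chain of two lines, and $\cV$ is proper, so the same holds for two points of $G_0$. Hence all curves in $G_0$ are numerically proportional to $\ell$ (cf. \cite[IV.3.13.3]{Ko}).

Let $R$ be an extremal ray with $(K_X+\tau H)\cdot R\leq0$. Its length is at least $\tau$, so its contraction has a fiber of dimension at least $\tau-1>m$, by \cite[Thm.~1.1]{Wi}. This fiber has a curve in common with some $G_0$, and so $R=\R_+[\ell]$. By the Cone Theorem, $K_X+\tau H$ is nef and vanishes exactly on this ray.

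In particular $\Phi$ contracts $G$. The general fiber is therefore a Fano variety as in \ref{setup}, on which $K_X+\tau H$ is trivial. The same argument shows that it has only one extremal ray. Its Picard group is generated by $H$ because $H\cdot\ell=1$.
\end{proof}

\emph{Until the end of Section \ref{sec:normal} we assume Setup \ref{setup}, with $\Pic(X)=\Z H$ and $c\geq1$.} Thus $-K_X=\tau H$ and $m\geq1$.

The lines of $G$ through $x$ form a variety $\cC=\bar x\times\P^{r-2}$. Let $\cK$ be the component of $\cV_x$ containing $\cC$, and put $\lambda=\gamma^*\cO(1)$. By \ref{thm:lines}.1, $(\cK,\lambda)$ is a polarized variety of dimension $p=r-1+c$. The map $\gamma$ restricts to the Segre embedding of $\cC$. Since $H^1(N_{\ell/G}(-x))=0$, the normal bundle $N_{\cC/\cK}$ is the bundle with fibers $H^0(\ell,N(-x))$. If $L_v$ and $\Sigma_\Lambda$ contain $x$, its restrictions to $\Pi_v:=\{v\}\times\P^{r-2}$ and to $\bar x\times\{\Lambda\}$ are thus $(N|_{L_v})^+$ and $(N|_{\Sigma_\Lambda})^+$. We consider the following condition:
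\begin{itemize}
\item[$(*)$] $c\leq r-2$ and, for some $v\in\bar x$, $c_t((N|_{L_v})^+)=\prod_{j=1}^c(1+\alpha_jt)$ with positive integers $\alpha_j$.
\end{itemize}

\begin{prop}\label{prop:scroll}
Assume $(*)$. Then there are integers $e_1,\dots,e_c\geq1$ such that $(\cK,\lambda)$ is the scroll $\P(\cO(1)^{\oplus r-1}\oplus\bigoplus\cO(e_i))$ over $\P^1$, and
$$N_{\cC/\cK}\cong\textstyle\bigoplus_{i=1}^c\cO(1-e_i,1).$$
Moreover $N|_{L_v}\cong\cO(1)^{\oplus c}\oplus\cO^{\oplus m-c}$ for all $v\in\bar x$, and $c<m$.
\end{prop}

\begin{proof}
On a line of $\Pi_v$ the degree of $-K_\cK$ is $r-1+\sum\alpha_j\geq p$, so Theorem \ref{thm:adj} applies. The bundles $N_{\Pi_v/\cK}$ and $(N|_{L_v})^+$ have the same Chern classes, and $\dim\Pi_v\geq2$. If $\cK$ were a projective space or a quadric, the pair $(\sum\alpha_j,\sum\alpha_j^2)$ would be $(c+1,c+1)$ or $(c,c-2)$, respectively. Neither is possible for $c$ positive integers. So $\cK=\P(\cE)$ with $\cE$ ample on a smooth curve $B$.

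Each $\Pi_v$ is a linear subspace of a fiber. Two of them cannot lie in the same fiber, since they are disjoint and $2(r-2)\geq p-1$. Hence $B\cong\bar x$, and $\cC$ corresponds to a surjection $\cE\to\cO(1)^{\oplus r-1}$. This splits because $\cE$ is ample, which gives the descriptions of $\cK$ and $N_{\cC/\cK}$.

The splitting of $N|_{L_v}$ follows from \ref{lem:plus}.4. If $c=m$, evaluation at $x$ would trivialize the bundle $(N|_{\Sigma_\Lambda})^+(-1)\cong\bigoplus\cO(-e_i)$, whose fibers are the spaces $H^0(\ell,N(-1))$. This is absurd.
\end{proof}

\section{Chern roots of the normal bundle}\label{sec:roots}

We now prove $(*)$ under each hypothesis of Theorem \ref{thm:main}. Fix $L=L_v$ containing $x$. By \ref{lem:plus}.3, $(*)$ holds if $m+c\leq r-1$. If this inequality fails, the coindex $e:=n+1-\tau=r-2+m-c$ of $X$ satisfies
\begin{equation}\label{eq:coindex}
0\leq e\leq2m-2.
\end{equation}

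\subsection{Codimension at most two.}
As in \cite[\S3]{MOS}, this case uses the classification of Fano varieties of high index.

\begin{prop}\label{prop:two}
If $m\leq2$, then $(*)$ holds.
\end{prop}

\begin{proof}
Otherwise $e\leq2$ by \eqref{eq:coindex}. As $n\geq7$, the theorems of Kobayashi--Ochiai and Fujita (cf. \cite[8.11]{F2}) show that $X$ is $\P^n$, a quadric, a cubic, an intersection of two quadrics, a quartic in $\P(1^{n+1},2)$ or a sextic in $\P(1^n,2,3)$. By the Lefschetz theorem, $H^4(X,\Q)$ is spanned by $H^2$. Since $c_2(N)$ is zero if $m=1$ and equals $[G]|_G$ if $m=2$, the class $\ch_2(T_G)=\ch_2(T_X)|_G-\ch_2(N)$ is a multiple of $H^2$. But
$$\ch_2(T_G)=\tfrac{r-1}{2}H^2-(r-3)c_2(\cQ),$$
and $H^2$ and $c_2(\cQ)$ are linearly independent on $G$.
\end{proof}

\subsection{Very ample polarizations.}

\begin{prop}\label{prop:va}
If $H$ is very ample and $r\geq2m+2$, then $(*)$ holds.
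\end{prop}

\begin{proof}
The bundle $E=N_{L/X}$ is a subbundle of $\cO(1)^{\oplus a}$ for some $a$, and there is an exact sequence
\begin{equation}\label{eq:normal}
0\to T_L(-1)\to E\to N|_L\to0.
\end{equation}
Choose a trivial subbundle $\cO^{\oplus j}\subset N|_L$ with $j$ maximal, and let $M$ be the quotient, of rank $k=m-j\geq1$. Then $M$ is generated by global sections at $x$. Every section of $M$ has a zero, by maximality of $j$ and $H^1(L,\cO)=0$. The kernel of $E\to M$ is $E'\cong T_L(-1)\oplus\cO^{\oplus j}$. We claim that $M^*(1)$ is nef.

Let $P_E\subset L\times\P^{a-1}$ be the bundle of one-dimensional subspaces of the fibers of $E(-1)$, and define $P_{E'}$ and $P_M$ likewise. Let $W\subset P_E$ be the closed set where the fibers of $P_E\to\P^{a-1}$ have local dimension at least $k+2$.

First, $W$ does not meet $P_{E'}$. Indeed, if $(z,[u])\in W\cap P_{E'}$, then $u$ is a nowhere vanishing section of $E(-1)$ over a subvariety of dimension at least $k+2$ through $z$. Its image in $M(-1)$ vanishes at $z$, and hence on a surface. On that surface $u$ is a nonzero section of $E'(-1)$, contradicting \ref{lem:nosec}.1. Therefore projection from $P_{E'}$ is a morphism $W\to P_M$, and it pulls back the tautological bundle $\cO_{P_M}(1)$ to $\cO_{\P^{a-1}}(1)|_W$.

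Second, this morphism is onto. Let $0\neq s\in H^0(M)$, and let $Z$ be a component of its zero locus, so that $\dim Z\geq r-1-k\geq k+1\geq2$. As $H^1(E')=0$, we can lift $s$ to $\tilde s\in H^0(E)$. On the normalization $Z^\nu$ the section $\tilde s$ takes values in $E'$. By Mumford's vanishing theorem \cite{Mu}, $H^1(Z^\nu,\cO(-1))=0$, so the Euler sequence shows that $H^0(L,E')\to H^0(Z^\nu,E')$ is onto. We may thus choose $\tilde s$ vanishing on $Z$. Being a vector of linear forms, $\tilde s$ then vanishes on the linear span $\langle Z\rangle$.

Now take $y\in L$ with $s(y)\neq0$. On $\langle Z,y\rangle$, which has dimension at least $k+2$, the section $\tilde s$ is a linear form times a constant vector $u$. Hence $\langle Z,y\rangle\times\{[u]\}\subset W$, and $[s(y)]$ lies in the image of $W$. Such points are dense in $P_M$, so $W\to P_M$ is onto. It follows that $\cO_{P_M}(1)$ is nef, which is the claim.

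Consequently $M|_\ell\cong\cO(1)^{\oplus c}\oplus\cO^{\oplus k-c}$ for all lines $\ell\subset L$ through $x$. So $c\leq k\leq r-2$, and $M^+(-1)$ is a subbundle of $M_x\otimes\cO$ on $\P^{r-2}$. We finish with Tango's argument \cite{Ta}. The Chern polynomials of this subbundle and of its quotient have product $1$ modulo $t^{r-1}$. The product has degree at most $k\leq r-2$, so both equal $1$. As $(N|_L)^+\cong M^+$, we get $c_t((N|_L)^+)=(1+t)^c$.
\end{proof}

\subsection{Ample polarizations.}
When $H$ is only ample, we produce sections of $H$ from the bound \eqref{eq:coindex}. The next proof adapts the method by which Campana, Nadel and Koll\'ar--Miyaoka--Mori bound the degree of Fano varieties (cf. \cite[V.2]{Ko}). Its last step follows Koll\'ar \cite{Ko1}.

\begin{lemma}\label{lem:sections}
For every $e\geq0$ there are effectively computable positive integers $n_0,\kappa,w$ with the following property. Let $X$ be a smooth Fano variety of dimension $n\geq n_0$ covered by lines, with $\Pic(X)=\Z H$ and $-K_X=(n+1-e)H$. Then the ring $\bigoplus_tH^0(X,tH)$ has a transcendence basis formed by $n+1-\kappa$ elements of degree one and $\kappa$ elements of degree $w$.
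\end{lemma}

\begin{proof}
\emph{Step 1: a very free curve of degree at most $e+1$.} In a dominating family of lines, consider the dense open set of \emph{standard} lines, on which $T_X$ pulls back to $\cO(2)\oplus\cO(1)^{\oplus n-1-e}\oplus\cO^{\oplus e}$ (cf. \cite[IV.2.9]{Ko}). Its evaluation map $\mathrm{ev}$ is smooth. Two general points are joined by a chain of standard lines. Indeed, otherwise the quotient given by \cite[IV.4.13]{Ko} is a nonconstant rational map contracting them. A general line misses its indeterminacy locus, and so has degree zero on a nonzero effective divisor, which is impossible.

The standard lines through a general point sweep out a set containing an irreducible variety $Z_1$ of dimension $n-e$ in its closure. Suppose that an irreducible $Z_i$ with $Z_1\subset Z_i\subsetneq X$ is given. Each component of $\mathrm{ev}^{-1}(Z_i)$ dominates $Z_i$, so the corresponding lines sweep out a dense subset of an irreducible variety containing $Z_i$. For some component this variety $Z_{i+1}$ is larger than $Z_i$, since otherwise no chain could leave $Z_i$. Thus two general points are joined by a chain of at most $e+1$ standard lines.

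These chains are unobstructed and smoothable two-pointed stable maps. So one of them, of length $\delta\leq e+1$, lies in a component of the space of stable maps which dominates $X\times X$. The general member $f:\P^1\to X$ of that component has $f^*T_X\cong\bigoplus_{i=1}^n\cO(a_i)$ with $1\leq a_1\leq\dots\leq a_n$.

On a standard line $h^0(T_X(-2))=1$. Proceeding along the chain, we see that the sections of $T_X(-H)$ vanishing at the first marked point form a space of dimension at most $\delta$. By semicontinuity $\sum\max(a_i-\delta,0)\leq\delta$. Since $\sum(a_i-\delta)=\delta(1-e)$, we get $\sum\max(\delta-a_i,0)\leq\delta e$. Hence $a_i\geq\delta$ for $i>s:=\delta e$. We take $n_0>e(e+1)$.

\emph{Step 2: sections of degree one.} A section of $tH$ with generic multiplicity $j$ along $f(\P^1)$ has a nonzero leading term in $H^0(S^jf^*\Omega_X\otimes\cO(t\delta))$. So $h^0(tH)$ is at most the number of solutions in nonnegative integers of
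$$u_0+\dots+u_s+\delta(u_{s+1}+\dots+u_n)\leq t\delta.$$
By Kodaira vanishing $h^0(tH)=\chi(tH)$ for $t>-(n+1-e)$. Therefore
$$P(z):=(1-z)^{n+1}\sum_{t\geq0}h^0(tH)z^t$$
is a polynomial of degree at most $e$. For $0\leq z\leq1/2$ our count gives
$$0\leq P(z)\leq\sum_{i\geq0}\binom{i\delta+s+1}{s+1}2^{-i}.$$
By interpolation, $P'(0)=h^0(H)-(n+1)$ is bounded in terms of $e$.

Let $y\in f(\P^1)$. For a section of $H$ vanishing to order two at $y$, the leading term involves no summand $\cO(-a_i)$ with $i>s$. Indeed, the corresponding summands of $S^jf^*\Omega_X\otimes\cO(\delta)$ have negative degree if $j\geq2$. If $j=1$ they have degree at most zero, and the leading term vanishes at $y$. Hence $h^0(H\otimes\mathfrak m_y^2)\leq\binom{\delta+s+1}{s+1}$. The map $H^0(H)\to H/\mathfrak m_y^2H$ therefore has rank at least $n+1-\kappa$, where $\kappa\geq1$ depends only on $e$. This provides $n+1-\kappa$ algebraically independent sections of $H$. We take $n_0>\kappa$.

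\emph{Step 3: the remaining sections.} Let $\mu:X'\to X$ resolve the map defined by $|H|$, and let $g$ be the resulting morphism from $X'$ to projective space. Its general fiber $T$ is smooth of dimension at most $\kappa$, and $\mu^*H$ is nef and big on each component of $T$. Put $b=\kappa(\kappa+1)+1$ and $A=K_{X'}+b\mu^*H$. By \cite{EKL}, the Seshadri constant of $\mu^*H|_T$ at a very general point is at least $1/\kappa$, so $A|_T$ generates $1$-jets at a general point.

By Kawamata--Viehweg vanishing, $R^ig_*A=0$ and $H^i(g_*A\otimes\cO(j))=0$ for $i>0$ and $j\geq0$. So $g_*A\otimes\cO(n)$ is $0$-regular, hence globally generated, and the sections of $A\otimes g^*\cO(n+1)$ define a generically finite map. As $\mu^*H-g^*\cO(1)$ is effective, the same is true of $K_X+(b+n+1)H=(b+e)H$. We set $w=b+e$ and complete the transcendence basis with sections of $wH$.
\end{proof}

\begin{prop}\label{prop:large}
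There is an effectively computable $r_1(m)$ such that $(*)$ holds whenever $r\geq r_1(m)$.
\end{prop}

\begin{proof}
Assume that $(*)$ fails, so that \eqref{eq:coindex} holds. We must bound $r$ in terms of $m$, and we may suppose $n\geq n_0$. Let $0\to\cO\to\cD\to T_X\to0$ be the Atiyah extension of $H$. Thus $\cD$ is the bundle of invariant vector fields on the $\C^*$-bundle associated with $H$, and the differential of a section of $tH$ is a morphism $\cD\to\cO(tH)$. Lemma \ref{lem:sections} gives a morphism
$$\cD|_L\to F:=\cO(1)^{\oplus n+1-\kappa}\oplus\cO(w)^{\oplus\kappa}$$
which is an isomorphism at the general point $x$. Both bundles are nef on the lines through $x$, and $(\cD|_L)^+\to F^+$ is injective on every fiber. Its cokernel $B$ is a bundle of rank $e'=e+\kappa(w-1)$. By \ref{lem:plus}.2,
$$c_t(F)\,c_t(B(-1))\equiv c_t(\cD|_L)\,c_t(B)\pmod{t^{r-1}}.$$
Since $c_t(\cD|_L)\equiv(1+t)^rc_t(N|_L)/(1-t)$, the polynomial
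$$\varphi(t)=(1+t)^{r-1+m-\kappa}(1+wt)^\kappa(1-t)\,c_t(B(-1))$$
is congruent to $c_t(N|_L)c_t(B)$ modulo $t^{r-1}$. (We may assume that the first exponent is positive.) Now $\deg\varphi\leq r+m+e'$, while $c_t(N|_L)c_t(B)$ has degree at most $m+e'$. So $\varphi$ has at most $(m+e'+1)+(m+e'+2)$ nonzero coefficients.

On the other hand, a nonzero polynomial having $-1$ as a root of multiplicity $q$ has more than $q$ nonzero coefficients. To see this, evaluate $(t\,d/dt)^i$ of it at $-1$ for $0\leq i<q$ and use the Vandermonde determinant. Hence $r\leq m+2e'+\kappa+3$, which is bounded in terms of $m$.
\end{proof}

\section{The normal bundle}\label{sec:normal}

Throughout this section we assume $(*)$. Let $\F\subset\P^r\times G$ be the point-line incidence variety, with projections $p_1$ and $p_2$. The sheaf
$$\cA:=p_{1*}p_2^*(N(-1))$$
on $\P^r$ is reflexive. Let $U\subset\P^r$ be the open set of points $v$ such that $N|_{L_v}\cong\cO(1)^{\oplus c}\oplus\cO^{\oplus m-c}$. Over $U$ the sheaf $\cA$ is a bundle with fibers $H^0(L_v,N(-1))$, and restriction identifies this space with $H^0(\ell,N(-1))$ for any line $\ell\subset L_v$. By Proposition \ref{prop:scroll} and \ref{lem:plus}.2,
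\begin{equation}\label{eq:A}
\bar x\subset U,\qquad\cA|_{\bar x}\cong\bigoplus\cO(-e_i),\qquad\ch_2(N|_{\Sigma_\Lambda})=\frac c2-\sum e_i.
\end{equation}
The last number does not depend on $\Lambda$, so the formula holds for all planes $\Lambda$.

\begin{lemma}\label{lem:ei}
We have $e_1=\dots=e_c=1$ if either
\begin{itemize}
\item[\rm\ref{lem:ei}.1.] $2r\geq3c^2+4$, or
\item[\rm\ref{lem:ei}.2.] $H$ is very ample and $r\geq m+3$.
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to show that $\sum e_i\leq c$.

Assume \ref{lem:ei}.1. Let $x$ be spanned by $v,\xi\in V$, and write $N|_{L_v}=(A\otimes\cO(1))\oplus\cO^{\oplus m-c}$ with $\dim A=c$. Choose $s_1,\dots,s_m\in H^0(G,N)$ giving a basis of $N_x$, the first $c$ of them with values at $x$ in $A\otimes\cO(1)$. The components in $\cO^{\oplus m-c}$ of the $s_i|_{L_v}$ are constant. So for $i\leq c$ the restriction $s_i|_{L_v}$ is a linear map $V/v\to A$, and the vectors $s_i(\xi)$ form a basis of $A$. Let $S\subset V/v$ be the common kernel of these $c$ maps. Then $\dim S\geq r-c^2$.

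The planes $\Lambda\ni v$ with $\Lambda/v\subset S$ form a grassmannian of dimension at least $2(r-c^2-2)\geq c^2$. For such a $\Lambda$ and $i\leq c$, the section $s_i|_{\Sigma_\Lambda}$ vanishes on the line $\ell=L_v\cap\Sigma_\Lambda$. Its normal derivative along $\ell$ lies in
$$H^0(\ell,N\otimes N_{\ell/\Sigma_\Lambda}^*)\cong A\otimes\det(\Lambda/v)^*.$$
As $\Lambda$ varies, these derivatives give $c^2$ sections of the Pl\"ucker line bundle. They have a common zero $\Lambda$, which we fix. Since $N(-2)|_\ell$ is negative, $H^0(\Sigma_\Lambda,N(-2))=0$. Hence $s_1,\dots,s_c$ vanish identically on $\Sigma_\Lambda$.

Their differentials are then morphisms $\cQ\otimes V/\Lambda\to N$ on $\Sigma_\Lambda$. On the subbundle $N_{\ell/L_v}=\cO(1)\otimes V/\Lambda$ over $\ell$ they are given by the linear maps $s_i|_{L_v}$. Restricting each differential to $\cQ\otimes\xi$ and adding the sections $s_{c+1},\dots,s_m$, we obtain a morphism $\cQ^{\oplus c}\oplus\cO^{\oplus m-c}\to N$ on $\Sigma_\Lambda$ as in Lemma \ref{lem:plane}. By that lemma and \eqref{eq:A}, $\sum e_i\leq c$.

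Assume now \ref{lem:ei}.2, and let $v\in\P^r$ be arbitrary. By the sequence \eqref{eq:normal} for $L_v$, a nonzero section of $N(-1)|_{L_v}$ lifts to a section of $N_{L_v/X}(-1)\subset\cO^{\oplus a}$, and this lift vanishes nowhere. If the original section had a zero, it would vanish on a surface, because $r-1-m\geq2$. The lift would then contradict \ref{lem:nosec}.1. So $N|_{L_v}$ has a subbundle $\cO(1)^{\oplus c'}$, where $c'=h^0(L_v,N(-1))\geq c$. The quotient has rank less than $r-1$ and Chern polynomial $(1+t)^{c-c'}$ modulo $t^r$, which forces $c'=c$. By Grauert's theorem $\cA$ is locally free and $p_1^*\cA\otimes p_2^*\cO(1)$ is a subbundle of $p_2^*N$.

The cohomology ring of $\F$ is generated by $u_1=p_1^*c_1(\cO(1))$ and $u_2=p_2^*c_1(\cO(1))-u_1$, with no relations in degree less than $r$. Classes coming from $G$ are symmetric in $u_1,u_2$. So $\chi=\sum c_i(p_2^*N)z^{m-i}$ is a polynomial in $z,u_1,u_2$, symmetric in $u_1,u_2$, which equals $(z+u_2)^cz^{m-c}$ for $u_1=0$. Write $c_t(\cA)=\prod_{i=1}^c(1-\epsilon_it)$ with $\epsilon_i\in\C$. Then $z+(1-\epsilon_i)u_1+u_2$ divides $\chi$, and by symmetry so does $z+u_1+(1-\epsilon_i)u_2$. Setting $u_1=0$ gives $\epsilon_i\in\{0,1\}$. Hence $\sum e_i=\sum\epsilon_i\leq c$.
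\end{proof}

\begin{prop}\label{prop:normal}
If $e_1=\dots=e_c=1$, then $2c\leq m$ and $N\cong\cQ^{\oplus c}\oplus\cO^{\oplus m-2c}$.
\end{prop}

\begin{proof}
We first show that $\cA\cong\cO(-1)^{\oplus c}$. Let $\Lambda\supset\bar x$ be a general plane. As $x$ is general, $\Lambda$ is a general plane of $\P^r$, and $\cA$ is locally free along it. The bundle $(N|_{\Sigma_\Lambda})^+$ is trivial, so \ref{lem:plus}.1 gives an exact sequence
$$0\to\cO(-1)^{\oplus c}\to\cO^{\oplus m+c}\to N|_{\Sigma_\Lambda}\to0.$$
Let $q_1,q_2$ be the projections of $\F\cap(\Lambda\times\Sigma_\Lambda)$. The sequence shows that
$$\cA':=q_{1*}q_2^*(N(-1))\cong(R^1q_{1*}q_2^*\cO(-2))^{\oplus c}$$
is a sum of $c$ copies of one line bundle. The restriction map $\cA|_\Lambda\to\cA'$ is an isomorphism over $\Lambda\cap U$. The complement of this set misses $\bar x$ and so is finite. Hence $\cA|_\Lambda\cong\cA'$, and this is $\cO(-1)^{\oplus c}$ by \eqref{eq:A}. Applying \ref{thm:split}.1 along a general flag of linear spaces, we get $\cA\cong\cO(-1)^{\oplus c}$.

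Since $p_{2*}p_1^*\cO(1)=\cQ\cong\cQ^*(1)$, we have $\Hom(\cQ,N)=H^0(\cA(1))$. Under this identification, evaluation at $v\in U$ is restriction to $\cO(1)\subset\cQ|_{L_v}$. A basis of $\Hom(\cQ,N)$ and $m-c$ general sections of $N$ therefore give a morphism
$$\Theta:\cQ^{\oplus c}\oplus\cO^{\oplus m-c}\to N$$
which, on a general $L_v$, is onto and is an isomorphism on the subbundles $\cO(1)^{\oplus c}$. Its kernel on $L_v$ is then trivial. By \eqref{eq:A} and the equality case of Lemma \ref{lem:plane}, $\Theta$ is also onto with trivial kernel on a general $\Sigma_\Lambda$.

Thus $\coker\Theta$ is zero on general planes of both kinds, so its support has codimension at least three. The reflexive sheaf $\ker\Theta$ has $c_1=c_2=0$, and it is semistable because it is trivial on a general line. By \ref{thm:split}.2 it is trivial. Then $\coker\Theta$ has a locally free resolution of length two, and by the bound on its support it vanishes. We obtain
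$$0\to\cO^{\oplus c}\to\cQ^{\oplus c}\oplus\cO^{\oplus m-c}\to N\to0.$$
Every section of $\cQ^{\oplus c}$ has a zero, since $c\leq r-1$. Hence $\cO^{\oplus c}\to\cO^{\oplus m-c}$ is injective, and the result follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to recover $X$ from the normal bundle. To apply Mok's theorem we must exclude trivial summands of $N$ and prove that $\cV_x$ is irreducible.

\begin{lemma}\label{lem:irred}
In Setup \ref{setup}, assume that $\Pic(X)=\Z H$ and $N\cong\cQ^{\oplus c}\oplus\cO^{\oplus k}$ with $c,k\geq0$. Then $k=0$ and $\cV_x$ is irreducible.
\end{lemma}

\begin{proof}
By Bott's theorem $H^1(N)=H^1(N^*\otimes N)=0$. So $[G]$ has a smooth irreducible neighborhood $\cH_0\subset\Hilb(X)$ parametrizing grassmannians with this normal bundle. Let $I_0$ be the universal family. The map $I_0\to X$ is smooth because $N$ is globally generated. Let $X_0$ be its image. For $G,G'$ in $\cH_0$, every component $Z$ of $G\cap G'$ has dimension at least $2r-2-m\geq r$, so \ref{lem:nosec}.2 applies to it.

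Take $\eta\in H^0(N_{G/X}^*)\subset H^0(\Omega_X|_G)$. The image of $\eta|_Z$ in $\Omega_{G'}|_Z$ is zero, so $\eta|_Z$ is a section of $N_{G'/X}^*|_Z$. Again by \ref{lem:nosec}.2, it lies in the summand $\cO^{\oplus k}$. Hence the $k$-dimensional subspace of $\Omega_{X,z}$ spanned by $H^0(N_{G/X}^*)$ is the same for all members $G$ through $z$. These subspaces form a subbundle of $\Omega_{X_0}$ which is trivial on $G$. Its saturated extension in $\Omega_X$ has determinant of degree zero on $\ell\subset G$. This determinant is thus trivial, and $H^0(\Omega_X^k)\neq0$. As $X$ is Fano, $k=0$.

The fiber product $I_0\times_XI_0$ is smooth, and it is proper over $\cH_0\times\cH_0$. Suppose that one of its components $J$ does not dominate $\cH_0\times\cH_0$. At a smooth point $(G,G')$ of the image of $J$, choose a nonzero conormal vector
$$(\zeta,\zeta')\in H^0(N_{G/X})^*\oplus H^0(N_{G'/X})^*,$$
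say with $\zeta\neq0$. Let $Z$ be a component of the fiber of $J$ over $(G,G')$, and let $z\in Z$. If $s\in H^0(N_{G/X})$ vanishes at $z$, then $(s,0)$ lifts to a tangent vector to $J$ at $(G,G',z)$, so $\zeta(s)=0$. Thus $\zeta$ is a nonzero section of $N_{G/X}^*|_Z=(\cQ^*)^{\oplus c}|_Z$, contradicting \ref{lem:nosec}.2.

So every component of $I_0\times_XI_0$ maps onto $\cH_0\times\cH_0$. The components are disjoint and the fiber over $(G,G)$ is connected, so there is only one. Therefore the general fiber of $I_0\to X$ is irreducible.

The same then holds for the variety of triples $(G,\ell,z)$ with $z\in\ell\subset G$. This variety dominates the universal family of $\cV$, because $H^0(N)\to H^0(N|_\ell)$ is onto. Hence $\cV_x$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a nondecreasing function $r_0$ with $r_0(m)\geq r_1(m)$ and $r_0(m)\geq2m^2+2$. In all three cases $m\leq r-2$, so Proposition \ref{prop:contr} applies, and the general fiber of $\Phi$ satisfies the same hypothesis as $X$.

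Assume first that $\Pic(X)=\Z H$. If $c=0$, then $N$ is trivial, being generically globally generated with trivial determinant. Lemma \ref{lem:irred} then gives $X=G$.

Let $c\geq1$. Condition $(*)$ holds by Proposition \ref{prop:two}, \ref{prop:va} or \ref{prop:large}. Proposition \ref{prop:scroll} gives $c\leq m-1$. So \ref{lem:ei}.1 holds in cases \ref{thm:main}.1 and \ref{thm:main}.3, and \ref{lem:ei}.2 holds in case \ref{thm:main}.2. By Proposition \ref{prop:normal} and Lemma \ref{lem:irred},
$$N\cong\cQ^{\oplus c},\qquad(\cV_x,\lambda)\cong(\P^1\times\P^{r+c-2},\cO(1,1)).$$
In particular $h^0(\lambda)=2(r+c-1)=n$.

The image of $\gamma$ spans $T_{X,x}$. Indeed, its span contains $T_{G,x}$. The differential of $\gamma$ at $\ell\in\cC$ sends a section of $N_{\ell/X}(-x)$ to its derivative at $x$. So, modulo $T_{G,x}$, the span contains the fiber at $x$ of $\cO(1)^{\oplus c}\subset N|_\ell$, and these fibers span $N_x$ as $\ell$ varies. Hence $\gamma$ is the Segre embedding, and $X\cong\G(1,r+c)$ by \ref{thm:lines}.2.

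For arbitrary $X$, we have shown that the general fiber of $\Phi$ is $(\G(1,r+c),\cO(1))$, so $\dim Y=m-2c$. The sequence of normal bundles
$$0\to\cQ^{\oplus c}\to N_{G/X}\to\cO^{\oplus m-2c}\to0$$
splits because $H^1(G,\cQ)=0$.
\end{proof}

\end{document}
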